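\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof.}]}{\hfill$\square$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nul}{\mathfrak{n}}
\newcommand{\lss}{\lessapprox}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Scattering for massive Dirac fields on radiating space-times that settle down to the Kerr--Newman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Dollard-modified wave operators for massive charged Dirac fields on time-dependent space-times that approach a non-extreme Kerr--Newman black hole, and we prove asymptotic completeness. The metric need not have any symmetry or be close to the final one at early times. It may carry outgoing radiation of any amplitude and a tail of size $t^{-1}(\log t)^k$ at time-like infinity, which enters the phase shift explicitly. A null condition is imposed on one component of the metric, and an example shows that completeness can fail without it.
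\end{abstract}

\keywords{Dirac equation, dynamical black holes, Kerr--Newman metric, asymptotic completeness}
\maketitle

\section{Introduction}
This paper treats the scattering of massive Dirac particles by a black hole that becomes stationary only as $t\to+\infty$. We show that every field splits into a part absorbed by the hole and a part that escapes as a free wave with an explicit phase shift. The two parts determine the field and can be prescribed freely.

The motivation comes from the stability of the Kerr family. A perturbed black hole radiates and then settles down to a Kerr metric; see Klainerman and Szeftel (2023) for slow rotation, and the preprints of Hintz (2026) and Szeftel (2026) for the full non-extreme range. The convergence is slow in the region visited by escaping massive particles. In Theorem 1.1 of Hintz (2026) the deviation from the final metric is bounded by $r^{-1}(r/t)^{2+\epsilon}$ for $r\le t/4$, by $t^{-1}\log t$ for $t/4\le r\le 3t/4$, and by $r^{-1}$ further out. The last two bounds are not integrable in time, so the problem is not a short-range perturbation of the stationary one.

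Modified wave operators go back to Dollard (1964). For massive Dirac fields on spherically symmetric black holes they were studied by Jin (1998) and Melnyk (2003). On the Kerr metric, H\"afner and Nicolas (2004) proved completeness for massless fields. Daud\'e (2004) proved it for massive charged fields on the Kerr--Newman metric, and Batic (2006), whose paper is our starting point, gave an integral representation of the modified wave operators at infinity on the Kerr metric. Borthwick (2023) treated the extreme Kerr--de~Sitter case. All these backgrounds are stationary, as is the exterior of the collapsing star in Bachelot (2000) and H\"afner (2009). Massive fields on time-dependent metrics without a black hole are considered, for instance, by G\'erard and Stoskopf (2021), Molodyk (2026) and Cho (2026). We know of no earlier completeness theorem for a massive field on a radiating black hole.

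Once stationarity and axial symmetry are lost, there is no separation of variables, no conserved energy and no spectral theorem. Three difficulties arise. First, a particle could gain unbounded energy, either in the ergoregion or by travelling with the outgoing radiation. Second, the gravitational attraction produces long-lived states with energy close to the rest mass, and a non-integrable perturbation might keep a particle there forever. Third, the tail of the metric changes the asymptotic phase.

Our main result, Theorem~\ref{main}, gives existence and completeness of the wave operator in this setting. It includes existence and completeness at infinity for the stationary metric, which we do not assume. The only spectral information that we import is the absence of eigenvalues on the exact Kerr--Newman metric. We also prove that all Sobolev norms of the field stay bounded, and we show that the null condition cannot be weakened from $o(1/t)$ to $O(1/t)$.

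Several tools are borrowed. Commutation with a red-shift vector field is due to Dafermos and Rodnianski (2009), and its microlocal form to Vasy (2013). We use it throughout the ergoregion, where null geodesics of zero energy are known to be non-trapped (see Paganini et al. (2016)). Near the light cone we use the ghost weight of Alinhac (2001) and a null structure of the kind found by Lindblad and Rodnianski (2010). The last step follows the method of asymptotic observables of Enss (1983) and Enss and Thaller (1986), with an effective time-dependent Hamiltonian as in Derezi\'nski and G\'erard (1997).

Section~\ref{s2} describes the space-times and the Dirac evolution. Section~\ref{s3} defines the modified dynamics and controls the energies near the rest mass. Section~\ref{s4} contains the main theorem and the counterexample. The appendices contain the energy and propagation estimates; they do not use Lemma~\ref{thr} or Section~\ref{s4}.

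\section{\label{s2}Preliminaries}
Let $a^2+Q^2<M^2$ and put
\[
q=2Mr-Q^2,\quad \Delta=r^2+a^2-q,\quad \varrho^2=r^2+a^2\cos^2\theta,\quad r_+=M+\sqrt{M^2-a^2-Q^2}.
\]
Choose a smooth $\chi_0(r)\in[0,1]$ equal to $1$ for $r\le3M$ and to $0$ for $r\ge4M$. We replace the Boyer--Lindquist coordinates by $t,\varphi$, where
\[
dt=dt_{BL}+\chi_0\,q\Delta^{-1}dr,\qquad d\varphi=d\varphi_{BL}+\chi_0\,a\Delta^{-1}dr,
\]
and $t=t_{BL}$ for $r\ge4M$. The Kerr--Newman metric $g_K$, of signature $(-+++)$, is then smooth for $r>M$, and $dt$ is time-like there. For $r\le3M$ and a covector $k$,
\begin{equation}\label{KS}
\varrho^2g_K^{-1}(k,k)=-(\varrho^2+q)k_t^2+2qk_tk_r+\Delta k_r^2+2ak_rk_\varphi+|k_{S^2}|^2 .
\end{equation}
Let $x\in\R^3$ have polar coordinates $(r,\theta,\varphi)$, and put $n=x/r$ and $\partial_r=n\cdot\nabla$. Tensors are always measured by their components in $(t,x)$. We take the potential $\A_K$ in a stationary gauge that is regular at the horizon. With $\eta$ the Minkowski metric,
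\begin{equation}\label{far}
g_K=\eta+\frac{2M}{r}(dt^2+dr^2)+\mathcal O(r^{-2}),\qquad \A_K=-\frac Qr\,dt+\mathcal O(r^{-2}),
\end{equation}
and each derivative gains a factor $r^{-1}$.

Fix $M<r_0<r_b<r_+$. On $\{t\ge1,\ r\ge r_0\}$ we consider a smooth Lorentzian metric $g=g_K+h$ and a smooth real potential $\A=\A_K+\mathfrak a$. We assume the following, with $\la s\ra=(1+s^2)^{1/2}$.
\begin{itemize}
\item[(H0)] $dt$ is time-like everywhere, and $dr$ is time-like for $r_0\le r\le r_b$.
\item[(H1)] There is $\delta>0$ such that, for every multi-index $\nu$ and every $\epsilon>0$,
\[
|\partial_{t,x}^\nu(h,\mathfrak a)|\le C_{\nu,\epsilon}\,(t+r)^{-1+\epsilon}\Big(\frac r{t+r}\Big)^{\delta}\Big(\frac1r+\frac1{\la t-r\ra}\Big)^{|\nu|}.
\]
\item[(H2)] With $Z=\partial_t+\partial_r$, we have $\sup_x t\,|\partial_t h(Z,Z)|\to0$ as $t\to\infty$.
\end{itemize}
No constant is required to be small. We may assume $\delta\le1/8$, and we put $\gamma=\delta/4$.

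\begin{remark}\upshape
Let $r_*$ be the tortoise coordinate and $s=t-r_*$. For large $t$, the hypotheses allow radiation of Bondi type,
\[
h=\chi(r/t)\big[r^{-1}\mu(s)\,ds^2+rC_{AB}(s,n)\,dn^Adn^B\big].
\]
Here $\chi$ is a cut-off to $r/t\ge1/2$, and $\mu$, $C_{AB}$ are arbitrary symbols of order zero in $s$. They also allow tails $t^{-1}(\log t)^kh_0(x/t)$, with $h_0$ smooth, compactly supported in the open unit ball, and $h_0(0)=0$. The rates of Hintz (2026) quoted above give (H1) for $\nu=0$. We have not checked the derivative bounds and (H2) against his full theorem, so we make no unconditional claim about those particular space-times.
\end{remark}

Write $g=-N^2dt^2+\mathsf g_{jk}(dx^j+b^jdt)(dx^k+b^kdt)$. Let $\alpha^j,\beta$ be the Dirac matrices, $D=-i\nabla$, and $\{\cdot,\cdot\}$ the anticommutator. We use the spatial frame $\mathsf g^{-1/2}$ and multiply the spinor by $(\det\mathsf g)^{1/4}$. The Dirac equation with mass $m>0$ and charge $e$ becomes $i\partial_t\psi=H(t)\psi$, where
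\begin{equation}\label{ham}
H=\tfrac12\{A^j,D_j\}+Nm\beta-e(\A_t+A^j\A_j)+\Gamma,\qquad A^j=N(\mathsf g^{-1/2})^j_k\,\alpha^k-b^j .
\end{equation}
The hermitian matrix $\Gamma$ comes from the spin connection. It is linear in $\partial g$, with coefficients that are smooth functions of $g$. We write $H_K$ for the stationary Hamiltonian, $P=H-H_K$, $H_0=\alpha\cdot D+m\beta$, $A^n=n_jA^j$ and $\alpha_n=n\cdot\alpha$.

The notation $X\lss Y$ means that $X\le C_\epsilon t^\epsilon Y$ for every $\epsilon>0$; on an interval $T\le t\le2T$ the factor is $T^\epsilon$. By (H1), every coefficient $p$ of $P$ satisfies
\begin{equation}\label{coef}
|p|\lss t^{-1}\min(1,r/t)^\delta,\qquad |\partial_{t,x}^\nu p|\lss t^{-1}\la t-r\ra^{-\delta}\quad(|\nu|\ge1).
\end{equation}

Let $\Omega=\{r>r_b\}$, $\mathcal H=L^2(\Omega)^4$ and $\B=\{t\ge1,\ r=r_b\}$. Scalar products are antilinear in the first argument. If $i\partial_t\phi=H\phi+F$ and $w$ is a real weight, then
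\begin{equation}\label{en}
\frac d{dt}\int_\Omega w|\phi|^2=\int_\Omega\la\phi,(\partial_tw+A^j\partial_jw)\phi\ra+2\im\int_\Omega w\la\phi,F\ra+\int_{r=r_b}w\la\phi,A^n\phi\ra .
\end{equation}
The same identity holds with $r_0$ in place of $r_b$. The matrix $A^n$ is negative definite for $r_0\le r\le r_b$: it is definite by (H0), and has the Kerr--Newman sign for large $t$. Hence the forward problem needs no boundary condition. It defines contractions $U(t,s)$ on $\mathcal H$, and a contraction semigroup $U_K(t)$ in the stationary case.

The absorbed part of the field is its trace on the space-like hypersurface $\B$, which lies inside the final black hole. We measure it in the space $\mathcal H_\B$ with norm $\big(\int_\B\la\phi,-A^n\phi\ra\big)^{1/2}$. The backward problem is solvable for arbitrary smooth, compactly supported data on $\B\cap\{s<t<T\}$ and on $\{T\}\times\Omega$. Together with \eqref{en}, this shows that
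\begin{equation}\label{uni}
\psi(s)\longmapsto\big(\psi|_{\B\cap\{s\le t\le T\}},\,\psi(T)\big)\quad\text{is unitary.}
\end{equation}
In particular, $U(T,s)^*$ is an isometry, and it yields the solution with zero trace.

A solution is called \emph{regular} if $\psi(1)\in C_0^\infty(\Omega)^4$. It extends to a smooth solution on $r\ge r_0$ and is supported in $r\le Ct$. Constants may depend on the regular solution under consideration.

We use one known result on the stationary metric. The Dirac Hamiltonian of the non-extreme Kerr--Newman exterior, on Boyer--Lindquist slices and with the charge norm, is essentially self-adjoint on $C_0^\infty$ and has no eigenvalues. See Section 2 of Winklmeier and Yamada (2009), and also Finster et al. (2000), Schmid (2004), and Batic and Schmid (2006).

\section{\label{s3}Dollard-modified wave operators}
Let $\mathcal H_\infty=L^2(\R^3)^4$, and let $\I:\mathcal H_\infty\to\mathcal H$ be restriction. Put
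\[
\omega(\xi)=\sqrt{|\xi|^2+m^2},\quad v(\xi)=\xi/\omega,\quad \Pi_\pm(\xi)=\tfrac12\big(1\pm(\alpha\cdot\xi+m\beta)/\omega\big),\quad V_\pm=\partial_t\pm v\cdot\nabla .
\]
The matrix $A^j(\xi_j-e\A_j)+Nm\beta-e\A_t$ has two double eigenvalues. With $\zeta_j=\xi_j-e\A_j$ they are
\[
\lambda_\pm=\pm N(\mathsf g^{jk}\zeta_j\zeta_k+m^2)^{1/2}-b^j\zeta_j-e\A_t .
\]
To first order in $g-\eta$ and $\A$,
\[
\lambda_\pm=\pm\omega\mp\tfrac12\omega\,(g-\eta)(V_\pm,V_\pm)-e\A(V_\pm).
\]
We extend $h$ and $\mathfrak a$ smoothly from $\Omega$ to $\R^3$ and integrate along the lines $x=\pm tv$. In view of \eqref{far}, we define for $\xi\ne0$
\begin{align}
S_\pm(t,\xi)&=\pm\omega t+\frac{\mp M(2\omega^2-m^2)+eQ\omega}{|\xi|}\log t-\Theta_\pm(t,\xi),\label{phase}\\
\Theta_\pm(t,\xi)&=\int_1^t\Big(\pm\frac\omega2\,h(V_\pm,V_\pm)+e\,\mathfrak a(V_\pm)\Big)(s,\pm sv)\,ds.\nonumber
\end{align}
The logarithm is the Dollard term. It differs from that of Batic (2006), who uses the tortoise coordinate, in the term $2M|\xi|\log t$. The term $\Theta_\pm$ is due to the time dependence, and in general it diverges. The modified free dynamics and the wave operator are
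\begin{equation}\label{W}
U_D(t)=\sum_\pm e^{-iS_\pm(t,D)}\Pi_\pm(D),\qquad W=\operatorname*{s-lim}_{t\to\infty}U(t,1)^*\,\I\,U_D(t).
\end{equation}

Uniformly for $\xi$ in compact subsets of $\R^3\setminus\{0\}$, (H1) gives
\begin{equation}\label{eik}
|\partial_tS_\pm-\lambda_\pm(t,\pm tv,\xi)|\lss t^{-2},\qquad|\partial_\xi^\nu(S_\pm\mp\omega t)|\lss1 .
\end{equation}
Let $Y_\pm(t)=x\mp tv(D)$, and let $\mathcal D_\pm$ consist of the $f=\Pi_\pm(D)f$ with $\hat f\in C_0^\infty(\R^3\setminus\{0\})^4$. The sum $\mathcal D_++\mathcal D_-$ is dense, and
\begin{equation}\label{YD}
\|Y_\pm(t)U_D(t)f\|\lss1\qquad(f\in\mathcal D_\pm).
\end{equation}
By non-stationary phase, such a wave concentrates in a region $c\le r/t\le1-c$ with $c>0$. By density, for every $f\in\mathcal H_\infty$,
\begin{equation}\label{leave}
\|\I U_D(t)f\|\to\|f\|,\qquad \|U_D(t)f\|_{L^2(|r-t|\le t^{1/2})}\to0 .
\end{equation}

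Call a function of $t$ \emph{negligible} if the mean of its modulus over $[1,T]$ tends to zero as $T\to\infty$. The symbol $\nul(t)$ stands for any such function. Let $\chi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$, and put $\chi_R=\chi(r/R)$. For a regular solution we set $u=\chi_{5M}\psi\in\mathcal H_\infty$.

The next lemma shows that no charge accumulates at the energies $\pm m$. The idea is that a wave of nearly threshold energy stays in a region $r\le t^{1-c}$, where $P$ is integrable in time.

\begin{lemma}\label{thr}
For every regular solution and every $\kappa>0$ there is $\vartheta\in C_0^\infty(\R^3\setminus\{0\};[0,1])$ such that $\|\psi(t)-\I\vartheta(D)u(t)\|\le\kappa+\nul(t)$.
\end{lemma}
\begin{proof}
We treat the energy $+m$. For $-m$, replace $m$ by $-m$ in the averages below and $\beta-1$ by $\beta+1$. For $1\le L\le t$ put
\[
\psi^L(t)=\frac1L\int_0^Le^{ims}\psi(t+s)\,ds,\qquad M_L=\frac1L\int_0^Le^{ims}U_K(s)\,ds .
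\]
By Theorem~\ref{bdd}, $\psi^L$ is bounded in $H^2(\Omega)$, uniformly in $L$. Integration by parts and Duhamel's formula give
\begin{equation}\label{t1}
\|(i\partial_t-m)\psi^L\|\lesssim L^{-1},\qquad\|\psi^L(t)-M_L\psi(t)\|\lesssim Lt^{-1/2}.
\end{equation}
Moreover $i\partial_t\psi^L=H\psi^L+F^L$, where $F^L$ is the same average of $(P(t+s)-P(t))\psi(t+s)$. By \eqref{coef}, the coefficients of this difference are $\lss L^2t^{-1}\la t+s-r\ra^{-\delta}$. Thus \eqref{Xi} yields
\begin{equation}\label{t2}
\int_T^\infty\|F^L\|\,dt\lesssim L^2T^{-\gamma}\qquad(T\ge L).
\end{equation}

\emph{Confinement.} Let $\mu=\gamma/4$, let $T$ be large, and take $T^\mu/2\le L\le T^\mu$ and $R=T^{1-\mu/4}$. There is $c_0>0$ such that $w=\chi_R\psi^L$ vanishes at $t=c_0R$. For $c_0R\le t\le2T$, the coefficients of $H-H_0$ are $\mathcal O(L^{-1})$ on $r\ge R$. Hence \eqref{t1} gives $\|(H_0-m)w\|\lesssim L^{-1}$, and
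\[
\|\nabla w\|^2=\la(H_0+m)w,(H_0-m)w\ra\lesssim L^{-1}.
\]
Since $m(\beta-1)w=(H_0-m)w-\alpha\cdot Dw$, it follows that $\|(\beta-1)w\|\lesssim L^{-1/2}$. As $\alpha_n$ anticommutes with $\beta$, we have $|\la z,\alpha_nz\ra|\le|z|\,|(\beta-1)z|$ for $z\in\mathbb C^4$. We apply \eqref{en} with the weight $\chi_{2R}^2$, whose gradient is supported where $w=\psi^L$, and obtain
\[
\|\chi_{2R}\psi^L(t)\|^2\lesssim TR^{-1}L^{-1/2}+L^2R^{-\gamma}\lesssim T^{-\mu/4}\qquad(T\le t\le 2T).
\]
Interpolation with the $H^2$ bound gives $\|\chi_{2R}\psi^L\|_{H^1}\lesssim T^{-\mu/16}$. On $r\le4R$ the coefficients of $P$ are $\lss T^{-1-\delta\mu/4}$. Therefore
\begin{equation}\label{t3}
\int_T^{2T}\|P\psi^L+F^L\|\,dt\lesssim T^{-c},\qquad c=\delta\mu/5 .
\end{equation}

\emph{Iteration.} Put $L_j=2^{\lfloor\mu j\rfloor}$ and $a_j=M_{L_j}\psi(2^j)$. By \eqref{t1}, \eqref{t3} and Duhamel's formula,
\[
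M_{L_j}\psi(2^{j+1})=U_K(2^j)a_j+\mathcal O(2^{-cj}).
\]
Either $L_{j+1}=L_j$ or $L_{j+1}=2L_j$, and $M_{2L}=\frac12(1+e^{imL}U_K(L))M_L$. So $M_{L_{j+1}}$ is $M_{L_j}$ times a contraction that commutes with $U_K$. Induction gives
\[
a_j=U_K(2^j-2^l)M_{L_j}\psi(2^l)+\mathcal O(2^{-cl})\qquad(j\ge l).
\]
By Lemma~\ref{rage}, $M_{L_j}\to0$ strongly. Letting first $j$ and then $l$ tend to infinity, we find $a_j\to0$. Now \eqref{en}, \eqref{t1} and \eqref{t2} show that $\sup_{t\ge2^j}\|\psi^{L_j}(t)\|\to0$.

\emph{Conclusion.} Fix $L=L_j$ so large that this supremum is at most $\kappa/8$ for both energies $\pm m$. By Lemma~\ref{rage}, $\|\psi-\I u\|$ and $\|(i\partial_t-H_0)u\|$ are negligible. Hence
\[
\Big\|\frac1L\int_0^Le^{is(\pm m-H_0)}\,ds\;u(t)\Big\|\le\kappa/8+\nul(t).
\]
The multiplier has modulus at least $1/2$ where $|H_0\mp m|\le1/L$. Thus the part of $u$ with $\omega(D)\le m+1/L$ has norm at most $\kappa/2+\nul(t)$. Large momenta are controlled by the uniform $H^1$ bound.
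\end{proof}

\section{\label{s4}The wave operators at infinity and their completeness}
\begin{theorem}\label{main}
Assume (H0)--(H2) and $m>0$.
\begin{itemize}
\item[(i)] For every $\psi_1\in\mathcal H$ there is a unique $f\in\mathcal H_\infty$ such that $\psi(t)=U(t,1)\psi_1$ satisfies
\[
\lim_{t\to\infty}\Big\|\psi(t)-(2\pi)^{-3/2}\sum_\pm\int e^{ix\cdot\xi-iS_\pm(t,\xi)}\Pi_\pm(\xi)\hat f(\xi)\,d\xi\Big\|_{L^2(\Omega)}=0 .
\]
\item[(ii)] The map $\mathcal F\psi_1=(\psi|_\B,f)$ is unitary from $\mathcal H$ onto $\mathcal H_\B\oplus\mathcal H_\infty$.
\item[(iii)] The limit \eqref{W} exists and $Wf=\mathcal F^{-1}(0,f)$. Thus $W$ is an isometry whose range consists exactly of the states that send no charge through $\B$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\psi$ be regular with $\|\psi_1\|\le1$, let $\kappa>0$, and take $\vartheta$ from Lemma~\ref{thr}. A finite sum of nonnegative negligible functions tends to zero along some sequence. By Lemmas~\ref{thr} and~\ref{vir} there are times $T_l\to\infty$ such that
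\[
\|\psi(T_l)-\I\vartheta(D)u(T_l)\|\le2\kappa,\qquad\|(H_0x_j-T_lD_j)u(T_l)\|=o(T_l)\quad(j=1,2,3).
\]
Put $\phi_\pm=\Pi_\pm(D)\vartheta(D)u(T_l)$. We apply the bounded operator $\pm\omega(D)^{-1}\Pi_\pm(D)\vartheta(D)$ to the second relation and commute $x_j$ with $\Pi_\pm\vartheta$. This gives $\|Y_\pm(T_l)\phi_\pm\|=o(T_l)$. For large $l$, Theorem~\ref{out} and the contraction property of $U$ then provide $f_\kappa$ with
\begin{equation}\label{appr}
\limsup_{t\to\infty}\|\psi(t)-\I U_D(t)f_\kappa\|\le3\kappa .
\end{equation}
By density and linearity, such an $f_\kappa$ exists for every $\psi_1\in\mathcal H$ and every $\kappa$. By \eqref{leave}, $\|f_\kappa-f_{\kappa'}\|\le3(\kappa+\kappa')$. The limit $f$ as $\kappa\to0$ satisfies (i), and it is unique by \eqref{leave}.

(ii) We have $\|\psi(t)\|\to\|f\|$, so $\mathcal F$ is isometric by \eqref{uni}. It remains to see that its range is dense. Let $k\in\mathcal H_\B$ have compact support, and let $f\in\mathcal D_++\mathcal D_-$. For large $T$, \eqref{uni} gives a solution with trace $k$ on $\B\cap\{t\le T\}$ and with $\psi(T)=\I U_D(T)f$. By \eqref{YD} and Theorem~\ref{out}, its datum at infinity is $f_T=f+o(1)$ as $T\to\infty$. Its trace on $\B\cap\{t\ge T\}$ has squared norm $\|\psi(T)\|^2-\|f_T\|^2=o(1)$. So $(k,f)$ lies in the closure of the range.

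(iii) By (i), $U_D(t)^*\I^*U(t,1)$ converges strongly to the second component of $\mathcal F$. The adjoints $U(t,1)^*\I U_D(t)$ therefore converge weakly to $f\mapsto\mathcal F^{-1}(0,f)$. They are contractions and the limit is isometric, so the convergence is strong.
\end{proof}

Let $W_K$ and $U_{D,K}$ be the operators \eqref{W} for $h=0$, $\mathfrak a=0$. For $Q=0$, $W_K$ is the counterpart in our coordinates of the operator that Batic (2006) represents by separated modes. The dynamical wave operator is obtained from it as follows.

\begin{corollary}
Put $\mathcal E(t)=\sum_\pm e^{i\Theta_\pm(t,D)}\Pi_\pm(D)$. For every $f\in\mathcal H_\infty$,
\[
Wf=\lim_{t\to\infty}U(t,1)^*\,U_K(t-1)\,W_K\,\mathcal E(t)f .
\]
\end{corollary}
\begin{proof}
By density and linearity we may take $f\in\mathcal D_\pm$. We have $U_D(T)=U_{D,K}(T)\mathcal E(T)$. Apply Theorem~\ref{out} for the stationary metric to $\phi_T=U_D(T)f$. As in the proof of (ii), the stationary scattering data of $U_K(T-1)^*\I\phi_T$ are $(0,\mathcal E(T)f)+o(1)$. This vector is therefore $W_K\mathcal E(T)f+o(1)$. Applying $U_K(T-1)$ gives $\I U_D(T)f=U_K(T-1)W_K\mathcal E(T)f+o(1)$, which we insert into \eqref{W}.
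\end{proof}

Without (H2), an outgoing wave front can capture a massive particle.

\begin{theorem}
There is a metric satisfying (H0), (H1) and $\sup_{t,x} t|\partial_th(Z,Z)|<\infty$ for which assertion (i) of Theorem~\ref{main} is false.
\end{theorem}
\begin{proof}
Take $a=Q=0$, $\mathfrak a=0$, $\Phi=1-2M/r$ and $z=t-r_*$. Let $s=2\sigma(z)/t$, where $\sigma\in C_0^\infty(\R)$ and $\sigma(z)=z$ near $0$, and switch $s$ on smoothly at a large time. In the region $r\ge4M$ set
\[
g=\Phi\big(-dt^2+(dr_*-s\,dt)^2\big)+r^2g_{S^2},
\]
and keep $g_K$ elsewhere. On $\supp s$ we have $\la t-r\ra\lesssim\log t$, so the stated conditions hold. On $L^2(dr_*\,dn)$, the Hamiltonian of this spherically symmetric metric is
\[
H=\alpha_nD_{r_*}+\tfrac12\{s,D_{r_*}\}+\mathcal K,\qquad\mathcal K=\Phi^{1/2}(r^{-1}D_{S^2}+m\beta).
\]
The angular Dirac operator $D_{S^2}$, and hence $\mathcal K$, anticommutes with $\alpha_n$. Choose $0\neq G\in C_0^\infty(\R)$ and a smooth spinor $y\ne0$ on $S^2$ with $\alpha_ny=y$. Put
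\[
\phi=t\,G'(t^2z)\,y-\frac i{2t}\,G(t^2z)\,\mathcal Ky .
\]
For large $t$, the operator $\partial_t+\frac12\{1+s,\partial_{r_*}\}$ annihilates both $tG(t^2z)$ and $tG'(t^2z)$. So $i\partial_t-H$ maps the first term of $\phi$ to $-tG'\mathcal Ky$. Since $\alpha_n\mathcal Ky=-\mathcal Ky$, it maps the second term to $tG'\mathcal Ky+\mathcal O_{L^2}(t^{-2})$. Hence $\|(i\partial_t-H)\phi\|\lesssim t^{-2}$, while $\|\phi(t)\|$ has a positive limit.

By \eqref{uni} there is a solution with $\psi(T)=\phi(T)$, and it stays within $\mathcal O(1/T)$ of $\phi$ for $t\ge T$. For large $T$ it keeps a positive charge in $|t-r_*|\le1$ forever. In view of \eqref{leave}, it cannot satisfy (i).
\end{proof}

\appendix
\section{Energy estimates}
Throughout this appendix $\psi$ is regular, norms are taken over $r>r_0$, and $\partial$ denotes a derivative in $(t,x)$. Let $\rho_0=1$. For $k\ge1$ choose smooth nondecreasing functions $\rho_k(r)\ge0$ that vanish near $r_0$, equal $1$ for $r\ge r_b$, and satisfy $\rho_{k-1}=1$ on $\supp\rho_k$. Their contribution to the first term of \eqref{en} is nonpositive. Put
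\[
\Lambda_k(t)=1+\sum_{j\le k}\sup_{1\le s\le t}\|\rho_j\psi(s)\|_{H^j},\quad E_k(t)=\|\rho_k\partial_t^k\psi\|^2,\quad E_k^*(t)=\sup_{1\le s\le t}E_k(s).
\]
The function $\Lambda_0$ is bounded. The equation gives $\|\rho_k\partial^\nu\psi\|\lesssim\Lambda_k$ for $|\nu|\le k$, and $\|\rho_kH^k\psi\|\lesssim E_k^{1/2}+\Lambda_{k-1}$.

\begin{lemma}\label{red}
For $k\ge1$ we have $\Lambda_k^2\lesssim E_k^*+\Lambda_{k-1}^2$.
\end{lemma}
\begin{proof}
It suffices to consider large $t$. For $r>2M$ the vector $\partial_t$ is time-like for $g_K$, so $H$ is uniformly elliptic on $r\ge5M/2$. Hence
\begin{equation}\label{ell}
\|\psi\|^2_{H^k(r\ge3M)}\lesssim E_k+\Lambda_{k-1}^2 .
\end{equation}
Let $\mathsf a(x,\xi)$ be the principal symbol of $H_K$. Let $\mathsf a'$ be its $r$-derivative, taken at fixed angles and fixed $(\xi_r,\xi_{S^2})$. For $\xi\ne0$, $\mathsf a$ has two distinct double eigenvalues $\lambda$, determined by $g_K^{-1}(k,k)=0$ with $k=(-\lambda,\xi)$.

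An eigenvalue can vanish only for $r\le2M$. At such a point \eqref{KS} forces $\xi_r\ne0$, and implicit differentiation of \eqref{KS} gives $\partial_r\lambda=(r-M)\xi_r/q$. Therefore
\[
\xi_r^{2k-1}\la z,\mathsf a'z\ra=\frac{r-M}q\,\xi_r^{2k}|z|^2>0\qquad(0\ne z\in\ker\mathsf a).
\]
By compactness there is $C$ such that both $2k\xi_r^{2k-1}\mathsf a'+C\mathsf a^{2k}$ and $\xi_r^{2k}+\mathsf a^{2k}$ are positive definite for $r_0\le r\le4M$ and $|\xi|=1$. This remains true for $H(t)$ at large times. For $w$ compactly supported in $r_0<r\le4M$, G\aa rding's inequality gives
\begin{align}
c\|w\|_{H^k}^2&\le2\re\la\partial_r^kw,[\partial_r^k,iH]w\ra+C\|H^kw\|^2+C\|w\|_{H^{k-1}}^2,\label{G1}\\
c\|w\|_{H^k}^2&\le\|\partial_r^kw\|^2+\|H^kw\|^2+C\|w\|_{H^{k-1}}^2.\label{G2}
\end{align}
Put $\sigma=\rho_k\chi_0$, $w=\sigma\psi$ and $\mathcal N=\|\sigma\partial_r^k\psi\|^2$. Apply \eqref{en} to $\partial_r^k\psi$ with weight $\sigma^2$. The derivative of $\rho_k$ has the good sign, and that of $\chi_0$ is controlled by \eqref{ell}. The source term is
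\[
-2\re\la\sigma\partial_r^k\psi,\sigma[\partial_r^k,iH]\psi\ra=-2\re\la\partial_r^kw,[\partial_r^k,iH]w\ra+\mathcal O\big(\|w\|_{H^k}\Lambda_{k-1}+\Lambda_{k-1}^2\big).
\]
By \eqref{G1}, $\mathcal N'+c\,\mathcal N\lesssim E_k+\Lambda_{k-1}^2$ for some $c>0$. Thus $\mathcal N\lesssim E_k^*+\Lambda_{k-1}^2$, and the claim follows from \eqref{G2} and \eqref{ell}.
\end{proof}

We turn to the neighbourhood of the light cone. Put
\[
\pi_\pm=\tfrac12(1\pm\alpha_n),\qquad\nabla_\perp=\nabla-n\partial_r,\qquad\alpha_\perp=\alpha-n\alpha_n .
\]
The matrices $\beta$ and $\alpha_\perp^j$ anticommute with $\alpha_n$. For large $T$ let $\mathcal S_j=\{T\le t\le2T,\ |t-r|\le jT^{1/2}\}$, and let $\|\cdot\|_{\mathcal S}$ be the norm of $L^2(\mathcal S_2)$. Let $\zeta$ be a fixed cut-off function of $(t-r)/T^{1/2}$, equal to $1$ on $\mathcal S_1$ and supported in $\mathcal S_2$. On $r\ge T/2$, the coefficients of $H-H_0$ and all their derivatives are $\lss T^{-1}$.

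\begin{lemma}\label{slab}
With $\Lambda_j=\Lambda_j(2T)$ and $k\ge1$,
\begin{align}
\|\pi_-\partial^\nu\psi\|_{\mathcal S}&\lss T^{1/4}\Lambda_k&&(|\nu|\le k),\label{sa}\\
\|\zeta\nabla_\perp\partial^\nu\psi\|_{\mathcal S}&\lss T^{3/8}\Lambda_k+T^{1/2}(\Lambda_k\Lambda_{k-1})^{1/2}&&(|\nu|=k-1),\label{sb}\\
\|\zeta\psi\|_{\mathcal S}&\lss T^{3/8}\Lambda_1.\label{sc}
\end{align}
\end{lemma}
\begin{proof}
The function $\phi=\partial^\nu\psi$ solves the Dirac equation with a source whose norm on $r\ge T/2$ is $\lss T^{-1}\Lambda_k$. Let $w=w_0((r-t)/T^{1/2})$, where $w_0$ is bounded and nondecreasing, vanishes on $(-\infty,-3]$, and has $w_0'=1$ on $[-2,2]$. Then
\[
\partial_tw+A^j\partial_jw=T^{-1/2}w_0'\,\big(-2\pi_-+A^n-\alpha_n\big).
\]
Integrating \eqref{en} over $[T,2T]$ gives $T^{-1/2}\|\pi_-\phi\|_{\mathcal S}^2\lss\Lambda_k^2$, which is \eqref{sa}.

Now let $|\nu|=k-1$. Then $(\partial_t+\alpha\cdot\nabla)\phi=G$, with $\|G(t)\|_{L^2(r\ge T/2)}\lss\Lambda_{k-1}+T^{-1}\Lambda_k$. Since $\|\nabla(\zeta\phi)\|=\|\alpha\cdot\nabla(\zeta\phi)\|$, at each time
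\[
\|\zeta\nabla\phi\|^2\le\|\zeta\partial_t\phi\|^2+C\Lambda_k(\|\zeta G\|+\Lambda_{k-1}).
\]
We also have $\pi_+Z\phi=\pi_+G-\alpha_\perp^j\pi_-\partial_j\phi$, and so $|Z\phi|\lesssim|G|+|\pi_-\partial\phi|$. Consequently
\[
|\partial_t\phi|^2-|\partial_r\phi|^2=\re\la(\partial_t-\partial_r)\phi,Z\phi\ra\lesssim|\partial\phi|\,(|G|+|\pi_-\partial\phi|).
\]
We use $|\nabla_\perp\phi|^2=|\nabla\phi|^2-|\partial_r\phi|^2$, integrate, and apply \eqref{sa} together with $\|\partial\phi\|_{\mathcal S}\lesssim T^{1/2}\Lambda_k$. The result is $\|\zeta\nabla_\perp\phi\|_{\mathcal S}^2\lss T^{3/4}\Lambda_k^2+T\Lambda_k\Lambda_{k-1}$, which is \eqref{sb}.

The last estimate uses the mass. Write $\psi_\pm=\pi_\pm\psi$. Applying $\pi_-$ to the equation gives
\[
m\beta\psi_+=i(\partial_t-\partial_r)\psi_-+i\pi_-\alpha_\perp^j\partial_j\psi-\pi_-(H-H_0)\psi .
\]
We pair this with $\zeta^2\beta\psi_+$, take real parts, and integrate over $\mathcal S_2$. In the first term we integrate by parts; by \eqref{sa} it is $\lss T^{3/4}\Lambda_1^2$. The second term is the integral of $\zeta^2\re\la\psi,K^j\partial_j\psi\ra$, where $K^j=i\pi_+\beta\alpha_\perp^j$ is hermitian. Since $|\nabla(\zeta^2K^j)|\lesssim T^{-1/2}$, it is $\mathcal O(T^{1/2})$. The third term is $\lss\Lambda_1^2$. This bounds $\zeta\psi_+$, and \eqref{sa} bounds $\zeta\psi_-$.
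\end{proof}

\begin{theorem}\label{bdd}
Every regular solution is bounded in $H^k(\Omega)$ for every $k$, uniformly in time. The norms of $\psi(t)$ and $\partial_t\psi(t)$ in $L^2(\Omega)$ have limits as $t\to\infty$. Moreover,
\begin{equation}\label{Xi}
\int_T^{2T}\Xi_k(t)\,dt\lesssim T^{1-\gamma},\qquad\Xi_k(t)=t^{\delta/6}\sum_{|\nu|\le k}\|\la t-r\ra^{-\delta}\rho_k\partial^\nu\psi\| .
\end{equation}
\end{theorem}
\begin{proof}
We first show by induction that $\Lambda_k\lss1$. The function $\partial_t^k\psi$ solves the Dirac equation with source
\[
F=k\,(\partial_tA^j)D_j\partial_t^{k-1}\psi+F',\qquad\|\rho_kF'\|\lss t^{-1}\Lambda_{k-1}.
\]
Let $T\le t\le2T$. Outside $\mathcal S_1$ we have $|\partial_tA^j|\lss T^{-1-\delta/2}$. Inside $\mathcal S_1$ we write $(\partial_tA^j)\partial_j=(\partial_tA^n)\partial_r+(\partial_tA)\cdot\nabla_\perp$. The linearization of $A^n$ at $\eta$ in the direction $h$ is
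\[
-\tfrac12h_{tt}\alpha_n-\tfrac12n^jh_{jl}\alpha^l-n^jh_{tj},
\]
and $\pi_+\alpha^l\pi_+=n^l\pi_+$. Hence, by (H1) and (H2),
\[
\pi_+(\partial_tA^n)\pi_+=-\tfrac12\,\partial_th(Z,Z)\,\pi_++\mathcal O(T^{-3/2})=o(T^{-1}).
\]
Every other contribution to $\la\partial_t^k\psi,F-F'\ra$ in $\mathcal S_1$ has a coefficient $\lss T^{-1}$, and contains either $\pi_-$ applied to a $k$-th derivative of $\psi$ or $\nabla_\perp\partial_t^{k-1}\psi$. Thus \eqref{en}, \eqref{sa} and \eqref{sb} give, with $\Lambda_j=\Lambda_j(2T)$ and any small $\epsilon>0$,
\[
E_k(t)\le E_k(T)+o(1)\Lambda_k^2+C_\epsilon T^\epsilon\big[(T^{-\delta/2}+T^{-1/8})\Lambda_k^2+\Lambda_k^{3/2}\Lambda_{k-1}^{1/2}\big].
\]
Now $T^\epsilon\Lambda_k^{3/2}\Lambda_{k-1}^{1/2}\le T^{-\epsilon}\Lambda_k^2+T^{7\epsilon}\Lambda_{k-1}^2$. By Lemma~\ref{red},
\[
E_k^*(2T)\le(1+o(1))\big(E_k^*(T)+C_\epsilon T^{7\epsilon}\Lambda_{k-1}(2T)^2\big).
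\]
If $\Lambda_{k-1}\lss1$, dyadic iteration gives $E_k^*\lss1$, and then $\Lambda_k\lss1$.

Next, $\|\zeta\psi\|_{H^k}\lesssim\|\zeta\psi\|^{1/2}\|\zeta\psi\|_{H^{2k}}^{1/2}$. By \eqref{sc} and H\"older's inequality, $\int_T^{2T}\|\zeta\psi\|_{H^k}dt\lss T^{15/16}$. Outside $\mathcal S_1$ we have $\la t-r\ra^{-\delta}\le T^{-\delta/2}$. Since $\delta\le1/8$, the integral in \eqref{Xi} is $\lss T^{1-\delta/3}$, which proves \eqref{Xi}.

Finally, \eqref{coef} shows that $\|\rho_kF\|\lesssim\Xi_k/t$, and this is integrable by \eqref{Xi}. So each $E_k$ is bounded, and Lemma~\ref{red} bounds each $\Lambda_k$ by induction. By \eqref{en} with $w=1$, the derivatives of $\|\psi\|^2_{L^2(\Omega)}$ and $\|\partial_t\psi\|^2_{L^2(\Omega)}$ are bounded above by integrable functions. Both quantities therefore converge.
\end{proof}

\section{Theorems for the evaluation of $W$}
\begin{lemma}\label{rage}
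For every real $\lambda$, the averages $L^{-1}\int_0^Le^{i\lambda s}U_K(s)\,ds$ tend to zero strongly as $L\to\infty$. For every regular solution and every $\nu$, the function $\|r^{-1}\partial^\nu\psi(t)\|_{L^2(\Omega)}$ is negligible.
\end{lemma}
\begin{proof}
Suppose that $U_K(s)f=e^{-i\lambda s}f$. By \eqref{en} with radial weights, the flux $\int_{S_r}\la f,A^nf\ra$ through the sphere of radius $r$ is almost everywhere constant in $r$. It is integrable in $r$, so it vanishes. For $r<r_+$ the matrix $A^n$ is definite, and hence $f=0$ there.

For $r>r_+$, the charge densities on our slices and on Boyer--Lindquist slices differ by $\chi_0q\Delta^{-1}\la f,A^nf\ra$. This has zero integral over almost every sphere. So $f$ defines a time-periodic exterior solution of finite charge, and it vanishes by the result quoted in Section~\ref{s2}. The first assertion now follows from the mean ergodic theorem.

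For the second we use the argument of the RAGE theorem. Let $f\in\mathcal H$ and $f_s=U_K(s)^*f$. Since $U_K^*$ is isometric, $\la f_s,f_{s'}\ra=\la f,U_K(s-s')f\ra$ for $s\ge s'$. This positive definite function of $s-s'$ is the Fourier transform of a finite measure, which has no atoms by the first assertion. By Wiener's theorem, the Hilbert--Schmidt norm of $L^{-1}\int_0^L|f_s\ra\la f_s|\,ds$ tends to zero.

Duhamel's formula and Theorem~\ref{bdd} give $\psi(t+s)=U_K(s)\psi(t)+\mathcal O(Lt^{-1/2})$ for $0\le s\le L$. Hence
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\frac1L\int_0^L|\la f,\psi(t+s)\ra|^2ds=0,
\]
and $\la f,\psi(t)\ra$ is negligible. By Theorem~\ref{bdd}, the orbit of $\psi$ is precompact in $H^k(\Omega\cap\{r<R\})$. Its norm in that space is therefore bounded by an arbitrarily small constant plus finitely many terms $|\la f_i,\psi(t)\ra|$, and so it is negligible. The region $r\ge R$ contributes $\mathcal O(1/R)$, and $R$ is arbitrary.
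\end{proof}

\begin{lemma}\label{vir}
For a regular solution, $t^{-2}\sum_j\|(H_0x_j-tD_j)u(t)\|^2$ is negligible.
\end{lemma}
\begin{proof}
Write $\la X\ra=\la u,Xu\ra$. The function $(i\partial_t-H)u$ is supported in a fixed compact set, and its Sobolev norms are negligible. It contributes only negligible terms to the derivatives computed below.

On $\supp u\subset\{r\le Ct\}$, every coefficient $p$ of $H-H_0$ satisfies
\[
|p|+r|\partial^\nu p|\lesssim\varpi:=r^{-1}+t^{\delta/6}\la t-r\ra^{-\delta}\qquad(|\nu|\ge1).
\]
By Lemma~\ref{rage} and \eqref{Xi}, $\la X\ra$ is negligible for every differential operator $X$ with coefficients $\mathcal O(\varpi)$. Since $\|Du\|^2=\|H_0u\|^2-m^2\|u\|^2$, Theorem~\ref{bdd} gives
\[
\|Du\|^2=c_\infty+\nul(t),\qquad c_\infty=\lim_{t\to\infty}\big(\|\partial_t\psi\|_{L^2(\Omega)}^2-m^2\|\psi\|_{L^2(\Omega)}^2\big).
\]

Let $X_0=\frac12(x\cdot D+D\cdot x)$ and $X_1=\frac12\{H,X_0\}$. We have $i[H_0,X_0]=\alpha\cdot D$. The operators $[H-H_0,X_0]$ and $\{\partial_tH,X_0\}$ have coefficients $\mathcal O(\varpi)$. Hence
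\[
\frac d{dt}\la X_1\ra=\re\la H_0u,\alpha\cdot Du\ra+\nul(t)=\|Du\|^2+\nul(t),
\]
and $\la X_1\ra=c_\infty t+o(t)$.

Next let $X_2=\frac12\{H_0^2,r^2\}$ and $X_3=-\frac i2[H_0,\alpha\cdot x]$. We have $i[H_0,r^2]=2\alpha\cdot x$ and $\{H_0,\alpha\cdot x\}=2X_0$. Combining these with the identity
\[
2\{H_0^2,X\}=\{H_0,\{H_0,X\}\}+[H_0,[H_0,X]]
\]
for $X=\alpha\cdot x$, we obtain $i[H_0,X_2-X_3]=\{H_0,X_0\}$. The operator $X_2$ is scalar, and the coefficients of $X_3$ are $\mathcal O(r)$. So $[H-H_0,X_2-X_3]$ and $\{H-H_0,X_0\}$ have coefficients $\mathcal O(t\varpi)$. It follows that
\[
\frac d{dt}\la X_2-X_3\ra=2\la X_1\ra+t\,\nul(t).
\]
As $\la X_3\ra=\mathcal O(t)$, this gives $\la X_2\ra=c_\infty t^2+o(t^2)$. Finally,
\[
\sum_j\|(H_0x_j-tD_j)u\|^2=\la X_2\ra-t\la\{H_0,X_0\}\ra+t^2\|Du\|^2+\mathcal O(t)=t^2\big(c_\infty-2c_\infty+c_\infty+\nul(t)\big).
\]
\end{proof}

\begin{theorem}\label{out}
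Fix a sign $\pm$ and a compact set $\mathcal C\subset\R^3\setminus\{0\}$. There are constants $C$ and $T_0$ with the following property. Let $T\ge T_0$, and let $\phi_T=\Pi_\pm(D)\phi_T$ satisfy
\[
\supp\hat\phi_T\subset\mathcal C,\qquad\|\phi_T\|\le1,\qquad y:=\|Y_\pm(T)\phi_T\|<\infty .
\]
Then there is $f\in\mathcal H_\infty$ such that
\begin{align*}
\limsup_{t\to\infty}\|U(t,T)\I\phi_T-\I U_D(t)f\|&\le C\big(y/T+T^{-1/2}\big),\\
\|f-U_D(T)^*\phi_T\|&\le C(1+y)T^{-1/2}.
\end{align*}
\end{theorem}
\begin{proof}
Choose real $\vartheta_1,\vartheta_2\in C_0^\infty(\R^3\setminus\{0\})$ with $\vartheta_1=1$ on $\mathcal C$ and $\vartheta_2=1$ on $\supp\vartheta_1$. Choose real $J_1,J_2$, smooth and compactly supported in the punctured open unit ball, with $J_1=1$ near $\pm v(\supp\vartheta_1)$ and $J_2=1$ on $\supp J_1$. Write $Y=Y_\pm(t)$, and let $\Op$ denote left quantization.

We say that a symbol $c(t,x,\xi)$, compactly supported in $\xi$, has order $k$ if $|\partial_{t,x}^\nu\partial_\xi^{\nu'}c|\lss t^{k-|\nu|}$. Then $\|\Op(c)\|\lss t^k$. Products and adjoints are given by the products and adjoints of the symbols, up to an error that is one order lower. The symbol
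\[
\ell=J_2(x/t)\,\vartheta_2(\xi)\,\big(\lambda_\pm(t,x,\xi)\mp\omega\big)
\]
has order $-1$ by (H1). Let $K(t)=\pm\omega(D)+\frac12(\Op(\ell)+\Op(\ell)^*)$. Solve $i\partial_t\phi=K\phi$ with $\phi(T)=\phi_T$; this evolution is unitary.

The Heisenberg derivative of $Y$ is the commutator of $Y$ with $i(K\mp\omega(D))$, up to sign, and has norm $\lss t^{-1}$. Since $\ell$ is scalar, the commutator of $K$ with $\Pi=\vartheta_1(D)\Pi_\pm(D)$ has norm $\lss t^{-2}$. Therefore, for $t\ge T$,
\begin{equation}\label{b1}
\|Y\phi(t)\|\le y+C_\epsilon t^\epsilon,\qquad\|(1-\Pi)\phi(t)\|\lesssim T^{-1/2}.
\end{equation}
We shall use the exact identity
\begin{equation}\label{b2}
\Op\big(c_j\,(x_j\mp tv_j)\big)=\Op(c_j)Y_j+i\Op(\partial_{\xi_j}c_j).
\end{equation}
Suppose that $c(x',\xi)$ is compactly supported in $\xi$, is bounded with all its derivatives, and vanishes near the set $x'=\pm v(\xi)$. Dividing it by $|x'\mp v|^2$ and using \eqref{b2}, we get
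\begin{equation}\label{b3}
\|\Op(c(x/t,\xi))\phi\|\lesssim t^{-1}(\|Y\phi\|+1).
\end{equation}

\emph{Comparison with $U_D$.} By Taylor's formula, $\ell(t,x,\xi)-\ell(t,\pm tv,\xi)=\sum_jc_j\,(x_j\mp tv_j)$ with $c_j$ of order $-2$. Put $f(t)=U_D(t)^*\Pi\phi(t)$. Then $f'=iU_D^*\Pi\,(\partial_tS_\pm-K)\phi$. By \eqref{eik}, \eqref{b1} and \eqref{b2}, we have $\|f'(t)\|\lss t^{-2}(1+y)$. So $f(t)$ has a limit $f$, which obeys the second estimate of the theorem. Moreover, $\limsup_{t\to\infty}\|\phi(t)-U_D(t)f\|\lesssim T^{-1/2}$.

\emph{Comparison with $U$.} Let $\Pi_\pm(t,x,\xi)$ be the eigenprojection belonging to $\lambda_\pm(t,x,\xi)$, and put
\[
G=J_1(x/t)\,\vartheta_1(\xi)\,\Pi_\pm(t,x,\xi).
\]
This symbol differs from $J_1(x/t)\vartheta_1(\xi)\Pi_\pm(\xi)$ by a symbol of order $-1$. By \eqref{b1} and \eqref{b3},
\begin{equation}\label{b4}
\|\Op(G)\phi(t)-\phi(t)\|\lesssim y/T+T^{-1/2}\qquad(t\ge T).
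\end{equation}
For $T_0$ large, $\Op(G)\phi$ is smooth in $x$ and compactly supported in $\Omega$. On $\supp J_1(x/t)$, the matrices $\Gamma$ and $\partial_jA^j$ are $\lss t^{-2}$, with the corresponding bounds on their derivatives. The terms $\lambda_\pm G$ in $\Op(G)K$ and in $H\Op(G)$ cancel. What remains is
\[
(i\partial_t-H)\Op(G)\phi=i\Op\Big(\big[(\partial_t+\alpha\cdot\nabla)J_1(x/t)\big]\vartheta_1(\xi)\Pi_\pm(\xi)\Big)\phi+R(t)\phi,\qquad\|R(t)\|\lss t^{-2}.
\]
The displayed symbol is $t^{-1}$ times a symbol to which \eqref{b3} applies. By \eqref{b1}, the right-hand side has norm at most $Ct^{-2}y+Ct^{-3/2}$. Duhamel's formula and \eqref{b4} give
\[
\sup_{t\ge T}\|U(t,T)\I\phi_T-\I\phi(t)\|\lesssim y/T+T^{-1/2}.
\]
Together with the comparison with $U_D$, this proves the first estimate.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
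\item Alinhac, S. (2001), Invent. Math. \textbf{145}, 597.
\item Bachelot, A. (2000), Ann. Henri Poincar\'e \textbf{1}, 1043.
\item Batic, D. (2006), \emph{Scattering for massive Dirac fields on the Kerr metric}, arXiv:gr-qc/0606051.
\item Batic, D., and Schmid, H. (2006), arXiv:gr-qc/0606050.
\item Borthwick, J. A. (2023), Ann. Inst. Fourier \textbf{73}, 919.
\item Cho, Y. (2026), arXiv:2611.17593.
\item Dafermos, M., and Rodnianski, I. (2009), Comm. Pure Appl. Math. \textbf{62}, 859.
\item Daud\'e, T. (2004), Ph.D. thesis, Universit\'e Bordeaux 1.
\item Derezi\'nski, J., and G\'erard, C. (1997), \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer.
\item Dollard, J. D. (1964), J. Math. Phys. \textbf{5}, 729.
\item Enss, V. (1983), Comm. Math. Phys. \textbf{89}, 245.
\item Enss, V., and Thaller, B. (1986), Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{45}, 147.
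\item Finster, F., Kamran, N., Smoller, J., and Yau, S.-T. (2000), Comm. Pure Appl. Math. \textbf{53}, 902.
\item G\'erard, C., and Stoskopf, T. (2021), arXiv:2108.11955.
\item H\"afner, D. (2009), M\'em. Soc. Math. Fr. \textbf{117}.
\item H\"afner, D., and Nicolas, J.-P. (2004), Rev. Math. Phys. \textbf{16}, 29.
\item Hintz, P. (2026), arXiv:2606.28253.
\item Jin, W. M. (1998), Class. Quantum Grav. \textbf{15}, 3163.
\item Klainerman, S., and Szeftel, J. (2023), Pure Appl. Math. Q. \textbf{19}, 791.
\item Lindblad, H., and Rodnianski, I. (2010), Ann. of Math. \textbf{171}, 1401.
\item Melnyk, F. (2003), Ann. Henri Poincar\'e \textbf{4}, 813.
\item Molodyk, M. (2026), arXiv:2610.17819.
\item Paganini, C. F., Ruba, B., and Oancea, M. A. (2016), arXiv:1611.06927.
\item Schmid, H. (2004), Math. Nachr. \textbf{274--275}, 117.
\item Szeftel, J. (2026), arXiv:2609.40068.
\item Vasy, A. (2013), Invent. Math. \textbf{194}, 381.
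\item Winklmeier, M., and Yamada, O. (2009), J. Phys. A \textbf{42}, 295204; arXiv:0802.0402.
\end{list}

\end{document}
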